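\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, url, hyperref}
\usepackage[margin=1.25in,centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Fillings of triangle singularity links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to diffeomorphism the exact and Stein fillings of the link of the triangle singularity $D_{p,q,r}$ whenever this singularity is not smoothable, which is the case for all but finitely many triples $(p,q,r)$. The minimal resolution is the only filling, except for an explicit list of triples where there is exactly one other. We also prove that a triangle singularity is smoothable if and only if its link has an exact filling which is not negative definite.
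\end{abstract}

\maketitle

\section{Introduction}

The link of a normal complex surface singularity carries a canonical contact structure, given by its complex tangencies. Algebraic geometry supplies Stein fillings of it, namely the Milnor fibers of smoothings and a small deformation of the minimal resolution, and it is a basic problem to determine what other fillings there are. In this paper we take up this problem for Dolgachev's triangle singularities \cite{dolgachev}. Fix integers
\[ 2 \leq p \leq q \leq r, \qquad \tfrac1p+\tfrac1q+\tfrac1r < 1, \]
and let $\Sigma$ be the hyperbolic orbifold sphere with cone points of orders $p,q,r$. The singularity $D_{p,q,r}$ is obtained by contracting the zero section of the tangent bundle of $\Sigma$, and we denote its contact link by $(Y_{p,q,r},\xi)$.

Fillings have been classified for the links of simple singularities \cite{oo-simple}, of cyclic and general quotient singularities \cite{mcduff-rr,lisca,bhupal-ono}, and of simple elliptic singularities \cite{oo-elliptic}, as well as for various other links of rational singularities (see e.g.\ \cite{starkston}). These results describe all minimal strong symplectic fillings, and the resulting lists are finite.

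For triangle singularities there can be no such list. McDuff's Liouville domain with disconnected boundary \cite{mcduff-disconnected} is built from $PSL_2(\R)$-invariant forms, so it can be constructed over $\Sigma$, where one of its ends is $(Y_{p,q,r},\xi)$. Capping off the other end \cite{etnyre-honda} produces strong fillings with arbitrarily large $b_2^+$; see also \cite{oo-infinite,kasuya-oba}. We therefore restrict attention to exact fillings. Work of Li, Mak, and Yasui \cite[Theorem~1.3]{lmy} implies that these have bounded Betti numbers, while Baykur, N\'emethi, and Plamenevskaya \cite{bnp} found many smoothable triangle singularities whose links have Stein fillings other than the expected ones. We know of no triple for which the exact or Stein fillings have been classified.

By results of Looijenga \cite{looijenga1,looijenga2} and Pinkham \cite{pinkham-22}, the singularity $D_{p,q,r}$ is smoothable if and only if
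\begin{equation} \label{eq:smoothable}
p+q+r \leq 22 \quad\text{and}\quad (p,q,r) \neq (2,10,10).
\end{equation}
We call the pair $(p,q)$ \emph{special} if $p=5$ or if it is one of
\[ (2,6),\quad (3,5),\quad (3,6),\quad (4,4),\quad (4,5). \]
We prove two theorems, in Sections~\ref{sec:definite} and \ref{sec:exact} respectively.

\begin{theorem} \label{thm:main-classification}
Suppose that $D_{p,q,r}$ is not smoothable. If $(p,q)$ is not special, then every exact filling of $(Y_{p,q,r},\xi)$ is diffeomorphic to the minimal resolution. If $(p,q)$ is special, then there are exactly two exact fillings up to diffeomorphism: the minimal resolution, and one with smaller $b_2$. Each of these manifolds underlies a Stein filling.
\end{theorem}

\begin{theorem} \label{thm:main-smoothable}
For any triangle singularity, the following are equivalent:
\begin{enumerate}
\item $D_{p,q,r}$ is smoothable;
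\item $(Y_{p,q,r},\xi)$ has a Stein filling which is not negative definite;
\item $(Y_{p,q,r},\xi)$ has an exact filling which is not negative definite.
\end{enumerate}
\end{theorem}

\begin{remark}
The second filling in Theorem~\ref{thm:main-classification} is the complement of an explicit divisor in a rational surface. It is not a Milnor fiber, since there are no smoothings. The special pairs are what the rational blowdown construction would lead one to expect: for each of them, the minimal resolution contains a smooth rational $(-4)$-curve or a chain of type $(-3,-3)$ or $(-2,-5)$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main-smoothable} is the counterpart for triangle singularities of a statement proposed for cusp singularities by Li and Mak \cite[Speculation~5.11]{li-mak}. It follows fairly quickly from known methods, and most of our work goes into Theorem~\ref{thm:main-classification}.
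\end{remark}

Theorem~\ref{thm:main-classification} provides infinitely many contact manifolds which have strong fillings with unbounded $b_2^+$ but only one exact filling. The same behavior is conjectured for unit cotangent bundles of hyperbolic surfaces \cite[Conjecture~1.5]{lmy}. The difficulty in both settings is that no cap can contain a symplectic sphere of nonnegative square, since by \cite{mcduff-rr} this would bound $b_2^+$ for all strong fillings.

We use instead a Calabi-Yau cap in the sense of \cite{lmy}, namely a neighborhood of the configuration of $(-2)$-spheres with which Pinkham \cite{pinkham-duality} compactified $D_{p,q,r}$. In Section~\ref{sec:exact} we show that when $p+q+r\geq 13$, gluing it to an exact filling gives either a homology K3 or a rational surface, and that the first case does not occur if $D_{p,q,r}$ is not smoothable. In Section~\ref{sec:definite} we find an exceptional sphere in the rational surface which passes through the filling and is attached to the end of the longest arm of the configuration. This sphere completes part of the configuration to a singular fiber of a ruling. We can then list the other singular fibers and blow down to a standard model, in the manner of \cite{lisca,bhupal-ono}.

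Our results leave two things open. First, the classification is up to diffeomorphism rather than symplectic deformation. Second, we do not classify all fillings for the finitely many triples satisfying \eqref{eq:smoothable}. For those with $r\geq 7$, other than $(2,3,7)$, Theorem~\ref{thm:definite} does classify the negative definite fillings, but we do not determine the diffeomorphism types of the fillings with $b_2^+>0$.

\section{A Calabi-Yau cap} \label{sec:cap}

In this section we construct the cap and record the properties of its intersection lattice. We abbreviate $Y=Y_{p,q,r}$, and we use the same notation for a surface, its homology class, and the Poincar\'e dual of that class. All diffeomorphisms preserve orientation.

\begin{definition}
A \emph{$T_{p,q,r}$ configuration} is a union $T$ of $p+q+r-2$ embedded spheres of square $-2$, consisting of a central sphere $C$ and three disjoint chains, or \emph{arms},
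\[ P_1,\dots,P_{p-1}; \qquad Q_1,\dots,Q_{q-1}; \qquad R_1,\dots,R_{r-1}. \]
Consecutive spheres of an arm meet once, $C$ meets each of $P_1,Q_1,R_1$ once, these intersections are transverse and positive, and there are no others.
\end{definition}

Let $\epsilon = 1-\frac1p-\frac1q-\frac1r > 0$, which is the degree of the canonical orbibundle $K_\Sigma$.

\begin{proposition} \label{prop:cap}
The contact manifold $(Y,\xi)$ is the concave boundary of a symplectic manifold $X$ which is a regular neighborhood of a $T_{p,q,r}$ configuration of symplectic spheres.
\end{proposition}

\begin{proof}
The link $Y$ is the unit circle bundle of $K_\Sigma^{-1}$, and $\xi$ is the kernel of the connection form $\alpha$ of the hyperbolic metric, whose Reeb flow rotates the fibers. We perform a symplectic cut on $([1,2]\times Y, d(t\alpha))$ along $\{2\}\times Y$. The result is a symplectic orbifold with concave boundary $(Y,\xi)$, namely the disk bundle of $K_\Sigma$, and its zero section is symplectic.

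Near a cone point of order $n$, equivariant Darboux coordinates identify this orbifold with the quotient of $\C^2$ by $\Z/n\Z$ acting with weights $(1,-1)$, and the zero section with the image of a coordinate axis. We replace this $A_{n-1}$ singularity by its minimal resolution, using a K\"ahler form which is unchanged away from the singular point. This introduces a chain of $n-1$ symplectic $(-2)$-spheres, one end of which meets the proper transform $C$ of the zero section. Finally, we have
\[ C^2 = \epsilon - \tfrac{p-1}{p}-\tfrac{q-1}{q}-\tfrac{r-1}{r} = -2. \qedhere \]
\end{proof}

To construct fillings we need a converse in the complex category. We will use the theorem of Bogomolov and de Oliveira \cite{bdo}: a compact complex surface with nonempty strictly pseudoconvex boundary and no exceptional curves of the first kind becomes Stein after a small deformation of its complex structure. In particular, the minimal resolution of $D_{p,q,r}$ underlies a Stein filling of $(Y,\xi)$.

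\begin{proposition} \label{prop:complex}
Let $V$ be a smooth complex projective surface containing a $T_{p,q,r}$ configuration $T$ of complex curves. Then the complement of a regular neighborhood of $T$ is diffeomorphic to a Stein filling of $(Y,\xi)$ blown up at zero or more points.
\end{proposition}

\begin{proof}
Contracting the three arms gives a complex orbifold in which the image of $C$ is a copy of $\Sigma$. Its normal orbibundle $\nu$ has the same degree and isotropy weights as $K_\Sigma$, and since $\Sigma$ has genus zero the two are isomorphic.

Identify a neighborhood of $\Sigma$ with a neighborhood of the zero section of $\nu$, by a diffeomorphism whose derivative along $\Sigma$ is complex linear and induces the identity on $\nu$. The pullbacks of the complex structure under fiberwise multiplication by $t$ converge smoothly on compact sets, as $t\to 0$, to the complex structure on the total space of $\nu$. The complement of the zero section in $\nu$ is the punctured singularity, so the unit circle bundle is strictly pseudoconvex as the boundary of its exterior and has complex tangencies $\xi$. By Gray stability, the complement of a sufficiently thin tube around $\Sigma$ therefore has strictly pseudoconvex boundary contactomorphic to $(Y,\xi)$. We blow down exceptional curves in this complement until none remain, and apply \cite{bdo}.
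\end{proof}

The second part of the next lemma accounts for the exception in \eqref{eq:smoothable}. We include a proof because we need it as a statement about lattices alone.

\begin{lemma} \label{lem:lattice}
The lattice $L = H_2(X;\Z)$ has signature $(1,p+q+r-3)$ and determinant $\pm pqr\epsilon$. In particular, $Y$ is a rational homology sphere. If $(p,q,r)=(2,10,10)$, then $L$ does not embed in an even unimodular lattice of signature $(3,19)$.
\end{lemma}

\begin{proof}
The arms span a negative definite sublattice of corank one and determinant $\pm pqr$, and the projection of $C$ to its orthogonal complement has square $\epsilon$. This proves the first claim.

For $(2,10,10)$ the group $L^*/L$ has order $60$. The vectors
\[ y = \tfrac12(P_1+Q_1+Q_3+Q_5+Q_7+Q_9), \qquad z = \tfrac12(P_1+R_1+R_3+R_5+R_7+R_9) \]
belong to $L^*$, so the $2$-primary part of $L^*/L$ is $(\Z/2\Z)^2$, with nonzero elements $y$, $z$, and $y-z$. Their squares are $-3$, $-3$, and $-5$. A proper even overlattice of $L$ would have index $n$ with $n^2 \mid 60$, so it would contain one of these vectors, which is impossible. Thus any embedding as in the statement is primitive.

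The orthogonal complement $M$ is then positive definite of rank $2$, and its discriminant quadratic form is the negative of that of $L$ \cite{nikulin}. Hence $\det(M)=60$ and $\frac12 M \subset M^*$, and $(v/2)^2$ is an odd integer for every $v \in M \smallsetminus 2M$. So $M$ has Gram matrix $\left(\begin{smallmatrix} 4a & 2b \\ 2b & 4c \end{smallmatrix}\right)$ with $a$ and $c$ odd and $4ac-b^2=15$. This gives $b^2 \equiv 5 \pmod 8$, a contradiction.
\end{proof}

\section{The topology of exact fillings} \label{sec:exact}

Let $W$ be an exact filling of $(Y,\xi)$. After rescaling and inserting a piece of the symplectization, we can glue it to the cap to form a closed symplectic manifold
\[ (Z,\omega) = W \cup_Y X, \]
whose canonical class we denote by $K$. Since $Y$ is a rational homology sphere, $H_2(Z;\R)$ is the orthogonal direct sum of $H_2(W;\R)$ and $H_2(X;\R)$. Exactness enters our arguments only through the following consequence:
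\begin{equation} \label{eq:exact}
\text{any class orthogonal to every sphere of $T$ has zero $\omega$-area.}
\end{equation}
By the adjunction formula $K$ is such a class, so $K\cdot[\omega]=0$.

The first part of the next proposition follows the arguments of Li, Mak, and Yasui \cite{lmy} and of Sivek and Van Horn-Morris \cite[Proposition~3.1]{svhm}.

\begin{proposition} \label{prop:dichotomy}
If $b_2^+(W)>0$, then $H_1(Z;\Z)=0$ and $H_2(Z;\Z)$ is an even unimodular lattice of signature $(3,19)$. In this case $b_2^+(W)=2$ and $b_2^-(W)=22-p-q-r$.

If $b_2^+(W)=0$ and $p+q+r\geq 13$, then $Z$ is a rational surface.
\end{proposition}

\begin{proof}
Suppose that $Z$ is not a blow-up of $\CP^2$ or of a ruled surface. Then its minimal model satisfies $K\cdot[\omega]\geq 0$, with equality only if its canonical class is torsion \cite{liu,li-kodaira}. Blowing up strictly increases $K\cdot[\omega]$, so $Z$ is minimal and $K$ is torsion. By \cite{morgan-szabo,bauer,li-quaternionic}, any such manifold has the rational homology and signature of a K3 surface, an Enriques surface, or a torus bundle over a torus. The last has $b_2\leq 6$, whereas $b_2(Z) \geq p+q+r-2\geq 8$. Thus $(b_2^+(Z),b_2^-(Z))$ is $(3,19)$ or $(1,9)$.

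If $b_2^+(W)>0$ then $b_2^+(Z)\geq 2$, so $Z$ is neither rational nor ruled and must be a rational homology K3. A connected $n$-fold cover of $Z$ also has torsion canonical class, and it has Euler characteristic $24n$, so the same classification forces $n=1$. Hence $H_1(Z;\Z)=0$. It follows that $K=0$ and that the intersection form is even. The Betti numbers of $W$ are now given by Lemma~\ref{lem:lattice}.

If $b_2^+(W)=0$ and $p+q+r\geq 13$, then $b_2^+(Z)=1$ and $b_2^-(Z)\geq 10$, so $Z$ is rational or ruled. If it were ruled over a surface of positive genus, then every sphere would have degree zero over the base and so be orthogonal to the fiber class. The orthogonal complement of that class is negative semidefinite, which contradicts $b_2^+(X)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-smoothable}]
The Milnor fiber of a smoothing is a Stein filling with $b_2^+ + b_2^0 = 2p_g$ \cite{steenbrink}. Triangle singularities have $p_g=1$, and $b_2^0=0$ because $Y$ is a rational homology sphere, so (1) implies (2). Clearly (2) implies (3). Given (3), Proposition~\ref{prop:dichotomy} shows that $p+q+r\leq 22$ and that $L$ embeds in an even unimodular lattice of signature $(3,19)$. By Lemma~\ref{lem:lattice} the triple is not $(2,10,10)$, so \eqref{eq:smoothable} holds.
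\end{proof}

\section{The topology of negative definite fillings} \label{sec:definite}

Throughout this section we assume that
\begin{equation} \label{eq:range}
r \geq 7 \quad\text{and}\quad (p,q,r) \neq (2,3,7),
\end{equation}
which implies that $p+q+r\geq 13$. We will prove the following.

\begin{theorem} \label{thm:definite}
If \eqref{eq:range} holds, then up to diffeomorphism the negative definite exact fillings of $(Y,\xi)$ are the minimal resolution and, if $(p,q)$ is special, exactly one other manifold, which has smaller $b_2$. Each underlies a Stein filling.
\end{theorem}

\subsection{The canonical class}

Let $W$ be a negative definite exact filling, so that $Z$ is rational by Proposition~\ref{prop:dichotomy}. Since $b_2^+(Z)=1$, a class orthogonal to a nonzero class $x$ of square zero has nonpositive square, and it has square zero only if it is proportional to $x$.

Let $\cE$ be the set of classes $e$ of smoothly embedded spheres in $Z$ with $e^2=K\cdot e=-1$. We use the following facts from \cite{mcduff-rr,li-liu,mcduff-salamon}.
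\begin{enumerate}
\item[(a)] Every class in $\cE$ is represented by an embedded holomorphic sphere for generic tame almost complex structures, and by a genus zero stable map for all of them. In particular, distinct classes in $\cE$ pair nonnegatively.
\item[(b)] If $B$ is a smoothly embedded sphere with $B^2=-2$ and $K\cdot B=0$, then the reflection $x\mapsto x+(x\cdot B)B$ is induced by a diffeomorphism and fixes $K$, so it preserves $\cE$.
\item[(c)] Suppose that a closed symplectic $4$-manifold contains an embedded symplectic sphere of square zero. Then for every tame almost complex structure, each point lies on a genus zero stable map in the class of this sphere. If moreover $b_2>2$, then there is an exceptional sphere in its complement.
\end{enumerate}

After a small isotopy we may assume that the spheres of $T$ meet $\omega$-orthogonally \cite{gompf}. We fix a tame almost complex structure $J$ which makes them holomorphic and is generic on $Z\smallsetminus T$. Any simple $J$-holomorphic sphere $B\not\subset T$ is then regular, so the index and adjunction formulas give
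\begin{equation} \label{eq:generic}
-K\cdot B \geq 1, \qquad B^2 \geq -K\cdot B-2 \geq -1.
\end{equation}
If $B^2=-1$, then $B$ is embedded and $K\cdot B=-1$, and we call $B$ an \emph{exceptional curve}.

The configuration $T$ contains an affine Dynkin diagram $\Phi = T_{p_0,q_0,r_0}$ with the same central sphere, which we choose as follows:
\[ \begin{array}{c|c|c|c}
 & (p_0,q_0,r_0) & \Phi & \text{number of spheres in } \Phi \\ \hline
p\geq 3 & (3,3,3) & \tilde{E}_6 & 7 \\
p=2,\ q\geq 4 & (2,4,4) & \tilde{E}_7 & 8 \\
p=2,\ q=3 & (2,3,6) & \tilde{E}_8 & 9
\end{array} \]
Let $F$ be the sum of the spheres of $\Phi$, with the multiplicities which they have in the corresponding singular fiber of an elliptic surface. Then $F$ is orthogonal to each sphere of $\Phi$, so $F^2=K\cdot F=0$. By positivity of intersections, $F$ pairs nonnegatively with every $J$-holomorphic curve, and hence with every class in $\cE$.

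We call a sphere of $T$ \emph{adjacent} if it meets $\Phi$ without belonging to it, and \emph{outer} if it is disjoint from $\Phi$. In all three cases the adjacent spheres meet components of multiplicity one, so they have intersection number $1$ with $F$. We rename the spheres of the third arm outside $\Phi$ as
\[ S_i = R_{r_0+i}, \qquad 0\leq i\leq k = r-r_0-1, \]
so that $S_0$ is adjacent and $S_1,\dots,S_k$ are outer. Our assumption \eqref{eq:range} says precisely that
\begin{equation} \label{eq:long}
k + (\text{number of spheres in }\Phi) \geq 10,
\end{equation}
and in particular $k\geq 1$.

A \emph{standard basis} $h,e_1,\dots,e_n$ of $H_2(Z;\Z)$ is one which comes from a diffeomorphism with $\CP^2\# n\overline{\CP}{}^2$ and satisfies $K=-3h+\sum e_i$. Such bases exist because $Z$ is a symplectic blow-up of $\CP^2$. The next lemma is the classical Cremona reduction.

\begin{lemma} \label{lem:cremona}
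There is a standard basis in which $F=3h-e_1-\dots-e_9$, and thus
\begin{equation} \label{eq:adjoint}
K+F = \sum_{j>9} e_j.
\end{equation}
\end{lemma}

\begin{proof}
In any standard basis, write $F=ah-\sum b_ie_i$, ordered so that $b_1\geq b_2\geq\cdots$. The classes $e_i$ and $h-e_1-e_2$ lie in $\cE$, so $b_i\geq 0$ and $a\geq 0$. We choose a basis which minimizes $a$. By (b), reflection in $h-e_1-e_2-e_3$ produces another standard basis, in which $a$ is replaced by $2a-b_1-b_2-b_3$. Hence $a\geq b_1+b_2+b_3$.

We have $\sum b_i=3a$ and $\sum b_i^2=a^2$. If $b_3=0$ then $3a\leq a$, and so $F=0$, which is false. Thus $b_3>0$ and $a>b_1\geq b_2$. From $b_i^2\leq b_3b_i$ for $i\geq 3$ we obtain
\[ a(a-3b_3) \leq b_1(b_1-b_3)+b_2(b_2-b_3). \]
On the other hand, $a-3b_3\geq (b_1-b_3)+(b_2-b_3)$. Together these force $b_1=b_2=b_3$ and $a=3b_3$, with every $b_i$ equal to $b_3$ or $0$. So $F=b_3(3h-e_1-\dots-e_9)$, and $b_3=1$ because $F\cdot S_0=1$.
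\end{proof}

We fix this basis, and we let $\Lambda$ be the span of $h,e_1,\dots,e_9$.

\begin{lemma} \label{lem:ej}
For each $j>9$ we have $e_j=A_j+N_j$, where $A_j$ is an exceptional curve disjoint from $\Phi$ and $N_j$ is a nonnegative combination of outer spheres. Consequently the spheres of $\Phi$ lie in $\Lambda$, and each adjacent sphere pairs to $1$ with exactly one of the classes $e_j$, $j>9$, and to $0$ with the rest.
\end{lemma}

\begin{proof}
Represent $e_j$ by a $J$-holomorphic stable map of genus zero. Since $K\cdot e_j=-1$ and $K$ vanishes on the spheres of $T$, it follows from \eqref{eq:generic} that exactly one component $A_j$ of the image lies outside $T$, and that it has multiplicity one. All components pair nonnegatively with $F$, and $F\cdot e_j=0$, so they are all orthogonal to $F$.

In particular $A_j$ is disjoint from $\Phi$. It is not proportional to $F$, since $K\cdot A_j\neq 0$, so it has negative square and is an exceptional curve. The other components are outer spheres or spheres of $\Phi$, and the latter cannot occur because the image is connected.

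It follows that $e_j$ is orthogonal to the spheres of $\Phi$ and pairs nonnegatively with each adjacent sphere $B$. The last claim holds because $\sum_{j>9} e_j\cdot B = (K+F)\cdot B=1$.
\end{proof}

\begin{lemma} \label{lem:outer}
The class of an outer sphere either lies in $\Lambda$ or equals $e_a-e_b$ for some $a,b>9$.
\end{lemma}

\begin{proof}
Write the class as $B=u+\sum_{j>9}c_je_j$, with $u\in\Lambda$. Since $B$ is orthogonal to $K$ and $F$, we have $u\cdot F=0$, and $\sum c_j=0$ by \eqref{eq:adjoint}. Moreover $u^2\leq 0$ and $u^2-\sum c_j^2=-2$. Thus if some $c_j$ is nonzero, then $u^2=0$ and $B=mF+e_a-e_b$ for some $m$.

In this case, reflecting $e_a$ in $B$ shows that $e_b-mF\in\cE$. This class pairs negatively with $e_b$, so by (a) it equals $e_b$, and $m=0$.
\end{proof}

\subsection{An exceptional curve at the end of an arm}

We can now use the length of the third arm to extend it by one more sphere.

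\begin{proposition} \label{prop:end}
There is an exceptional curve $E$ which meets $R_{r-1}$ transversely in one point and is disjoint from all other spheres of $T$.
\end{proposition}

\begin{proof}
The two kinds of classes in Lemma~\ref{lem:outer} are orthogonal to each other, so the spheres in the chain $S_1,\dots,S_k$ are all of the same kind. Suppose that they lie in $\Lambda$. Then they and the spheres of $\Phi$ are linearly independent elements of $\Lambda\cap F^\perp$, which has rank $9$, contradicting \eqref{eq:long}. Each of them therefore has the form $e_a-e_b$.

Let $x_1$ be the unique class among the $e_j$, $j>9$, with $x_1\cdot S_0=1$. We claim that there are distinct classes $x_1,\dots,x_{k+1}$ among these $e_j$ such that
\[ S_i=x_i-x_{i+1}, \qquad 1\leq i\leq k. \]
For $i=1$ this follows from $S_1\cdot S_0=1$. Suppose that it holds for $S_1,\dots,S_i$. Since $S_{i+1}$ is orthogonal to $S_0$, its $x_1$-coefficient vanishes. Since it is orthogonal to $S_1,\dots,S_{i-1}$, its coefficients on $x_2,\dots,x_i$ vanish as well. Then $S_i\cdot S_{i+1}=1$ says that its $x_{i+1}$-coefficient is $1$, which proves the claim.

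The class $x=x_{k+1}$ satisfies $x\cdot S_k=1$, and it is orthogonal to $S_0,\dots,S_{k-1}$ and to the spheres of $\Phi$. Any other sphere $B$ of $T$ lies on one of the first two arms. It is thus orthogonal to $S_1,\dots,S_k$, so that
\[ B\cdot x_1=\dots=B\cdot x_{k+1}. \]
But $B$ is adjacent or outer, so by Lemmas~\ref{lem:ej} and \ref{lem:outer} it cannot have the same nonzero pairing with two different classes $e_j$, $j>9$. Since $k\geq 1$, we conclude that $B\cdot x=0$.

Finally, write $x=A+N$ as in Lemma~\ref{lem:ej}. Both $x$ and $A$ pair nonnegatively with every sphere of $T$, and
\[ (x+A)\cdot N = x^2-A^2=0. \]
Hence $x\cdot N=A\cdot N=0$, and so $N^2=0$. The outer spheres span a negative definite lattice, so $N=0$. We take $E=A$, and the proposition follows from positivity of intersections.
\end{proof}

\subsection{A ruling and its singular fibers}

Consider the cycle
\[ G_0 = P_1+Q_1+2(C+R_1+\dots+R_{r-1}+E), \]
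and let $f$ be its homology class. Then $f$ is orthogonal to every component of $G_0$, so $f^2=0$ and $f$ pairs nonnegatively with every $J$-holomorphic curve. We also have $K\cdot f=-2$.

The sphere $Q_2$, and the sphere $P_2$ if $p\geq 3$, have intersection number $1$ with $f$, and we call them the \emph{sections}. In particular $f$ is primitive. The remaining spheres of $T$ outside $G_0$ are orthogonal to $f$, and they form two possibly empty chains
\[ \cP = P_3\cup\dots\cup P_{p-1}, \qquad \cQ=Q_3\cup\dots\cup Q_{q-1}. \]
By a \emph{fiber} we mean the image, with multiplicities, of a genus zero $J$-holomorphic stable map in the class $f$.

\begin{lemma} \label{lem:fibers-exist}
Every point of $Z$ lies on a fiber. An irreducible $J$-holomorphic curve which is orthogonal to $f$ is a component of each fiber that it meets.
\end{lemma}

\begin{proof}
Reflecting $E$ successively in $R_{r-1},\dots,R_1,C$ shows that
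\[ e=E+R_{r-1}+\dots+R_1+C \]
lies in $\cE$, and one more reflection shows that $e+P_1$ and $e+Q_1$ do as well. These two classes have intersection number $1$ and sum $f$. By (a) they are represented by symplectic spheres which meet once, positively and transversely. Smoothing this intersection gives an embedded symplectic sphere in the class $f$, so the first claim follows from (c). The second follows from positivity of intersections.
\end{proof}

Every component of a fiber is orthogonal to $f$, so two fibers are either disjoint or have the same support. If a component has square zero, then its class is a positive integer multiple of $f$, and comparing areas shows that it is the whole fiber. We call the other fibers \emph{singular}. By \eqref{eq:generic}, their components are exceptional curves and spheres of $T$. Only finitely many supports of singular fibers occur, since they are disjoint and each contains a curve of negative square. The next lemma shows in particular that the support determines the multiplicities.

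\begin{lemma} \label{lem:shapes}
Every singular fiber has one of the following two forms.
\begin{enumerate}
\item A \emph{chain}: a linear chain of spheres of multiplicity one, with an exceptional curve at each end and zero or more spheres of $T$ in between.
\item A \emph{fork}: a linear chain of spheres of multiplicity two, consisting of an exceptional curve followed by zero or more spheres of $T$, whose last member meets two disjoint spheres of $T$ of multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the fiber as $\sum m_iB_i$. Since $K\cdot f=-2$, its exceptional curves have total multiplicity $2$. For each $i$, the equation $f\cdot B_i=0$ says that
\begin{equation} \label{eq:balance}
\sum_{j\neq i} m_j\,(B_j\cdot B_i) = -m_iB_i^2.
\end{equation}

Suppose that there are two exceptional curves of multiplicity one. By \eqref{eq:balance}, the first meets exactly one other component, which it meets once and which has multiplicity one. If that component is a $(-2)$-sphere, then it likewise meets exactly one further component, again of multiplicity one. Continuing in this way we reach the second exceptional curve, which meets nothing else. The fiber is connected, so it is a chain.

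Suppose instead that there is one exceptional curve, of multiplicity two. Its neighbors contribute a total of $2$ to the left side of \eqref{eq:balance}. A neighbor of multiplicity one is a $(-2)$-sphere, and its own equation shows that it meets the exceptional curve once and meets nothing else. So either there are two such neighbors and the fiber is complete, or there is a single neighbor, of multiplicity two. In the second case the further neighbors of that sphere again contribute $2$, and we repeat the argument. The result is a fork.
\end{proof}

Each section meets exactly one component of each fiber, and this component has multiplicity one. By Lemma~\ref{lem:fibers-exist}, each of $\cP$ and $\cQ$, if nonempty, is contained in a single fiber.

\begin{lemma} \label{lem:list}
Every singular fiber $G\neq G_0$ is one of the following, where $A$ and $A'$ denote exceptional curves:
\begin{enumerate}
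\item[(i)] a chain $A+A'$, where $p\geq 3$ and the two sections meet different components;
\item[(ii)] a chain $A+P_3+\dots+P_{p-1}+A'$, where $p\geq 4$;
\item[(iii)] a chain $A+Q_3+\dots+Q_{q-1}+A'$, where $q\geq 4$;
\item[(iv)] a fork $2A+P_3+Q_3$, where $(p,q)=(4,4)$;
\item[(v)] a fork $2A+2Q_4+Q_3+Q_5$, where $(p,q)=(2,6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is a chain containing spheres of $T$, then these spheres have connected union, which must be $\cP$ or $\cQ$. If it contains none, then its two components have positive area, so by \eqref{eq:exact} both meet $T$. They can only do so along the sections, and this gives (i).

Now let $G$ be a fork. If $p\geq 3$, then each section meets a sphere of $T$ in $G$, so the two components of multiplicity one are $P_3$ and $Q_3$. These have no common neighbor in $T$, so $G=2A+P_3+Q_3$. Since $G$ contains all of $\cP\cup\cQ$, we have $p=q=4$. If $p=2$, then the spheres of $T$ in $G$ form the connected, unbranched chain $\cQ$. So exactly one of them has multiplicity two, and we get (v).
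\end{proof}

When $p\geq 3$ we attach a positive integer $d(G)$ to each singular fiber $G$. For a chain, it is the number of nodes between the components met by the two sections. For $G_0$ and for the fork (iv), we set $d(G)=1$.

Thus $d=1$ in case (i). In case (ii), the section $P_2$ meets $P_3$ while $Q_2$ meets $A$ or $A'$, so $d$ is $1$ or $p-3$. Similarly, $d$ is $1$ or $q-3$ in case (iii). In each case $d$ determines how the sections meet the fiber, up to relabeling $A$ and $A'$.

\begin{definition}
The \emph{type} of the ruling is the list of its singular fibers as in Lemma~\ref{lem:list}, together with the integers $d(G)$ if $p\geq 3$.
\end{definition}

\subsection{The diffeomorphism type of a filling}

It remains to show that the type determines $W$, and to enumerate the possible types.

\begin{proposition} \label{prop:type}
The pair $(Z,T)$, and hence the filling $W$, is determined up to diffeomorphism by the type of the ruling. If $p\geq 3$, then
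\begin{equation} \label{eq:sum}
\sum_{G\neq G_0} d(G)=3,
\end{equation}
where the sum is over singular fibers. If $c$ is the number of singular fibers which are chains, then $b_2(W)=c$ for $p\geq 3$ and $b_2(W)=c+1$ for $p=2$.
\end{proposition}

\begin{proof}
Consider the configuration formed by the sections and the singular fibers. In each singular fiber we symplectically blow down, one at a time, all components except the one which meets $Q_2$. In a chain we work inward from the ends. In a fork we first contract the components of multiplicity two, beginning with the exceptional curve, and then the component of multiplicity one which misses $Q_2$.

At each step the sphere being contracted meets at most two other spheres of the configuration, once each. We may perturb these intersections to be orthogonal, and the image is then again a configuration of embedded symplectic spheres with positive transverse double points. We end with a symplectic manifold $Z'$ in which each singular fiber has become a sphere of square zero in the class $f$.

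We claim that $b_2(Z')=2$. Otherwise (c) provides an exceptional sphere in $Z'$ orthogonal to $f$. This gives a class $e\in\cE$ orthogonal to $f$ and to all of the contracted spheres, and hence to every component of every fiber. The components of a $J$-holomorphic representative of $e$ are orthogonal to $f$, so they are components of fibers by Lemma~\ref{lem:fibers-exist}. But then $e^2=0$, a contradiction.

Now choose a tame almost complex structure on $Z'$ for which the blown down configuration is holomorphic. The class $f$ is primitive and has an irreducible representative, and its orthogonal complement is $\Z f$, so every genus zero stable map in this class consists of a single simple sphere. Such spheres are embedded and automatically regular, so they are the fibers of a smooth $S^2$-bundle \cite{mcduff-rr}. The images of the sections are holomorphic and meet each fiber once, so they are smooth sections of this bundle.

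None of the contracted spheres meets $Q_2$. Its image therefore still has square $-2$, and if $p\geq 3$ it is disjoint from the image of $P_2$. The blow-downs in a fiber $G$ raise the square of $P_2$ by $d(G)$. Disjoint sections of an $S^2$-bundle have opposite squares, so $-2+\sum_G d(G)=2$. Since $d(G_0)=1$, this proves \eqref{eq:sum}.

An oriented $S^2$-bundle over $S^2$ with one section, or with two disjoint sections, is determined by the square of the first section. Thus there is a diffeomorphism from $Z'$ to the Hirzebruch surface $\mathbb{F}_2$ which takes the configuration to a union of fibers, the negative section, and (if $p\geq 3$) a disjoint holomorphic section. We recover $(Z,T)$ by a sequence of blow-ups which the type specifies. Each takes place either at a given node or at a smooth point of the configuration on a given component. The smooth points on a component form a connected set, as do the germs of oriented charts adapted to the configuration at a given point, so the result is unique up to diffeomorphism.

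Finally, $b_2(Z)$ is $2$ plus the number of contracted spheres. A chain contains two exceptional curves and a fork contains one, so the number of contracted spheres is $c$ plus the number of spheres of $T$ which are not sections. Subtracting $b_2(X)$ gives the stated value of $b_2(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:definite}]
Call a type \emph{standard} if every singular fiber other than $G_0$ is a chain, with $d=1$ if $p\geq 3$. There is exactly one standard type. Indeed, each nonempty one of $\cP$ and $\cQ$ lies in its own chain, and the number of fibers of kind (i) is zero if $p=2$ and is fixed by \eqref{eq:sum} if $p\geq 3$. By Proposition~\ref{prop:type}, the standard type has
\begin{equation} \label{eq:b2}
b_2(W)=\begin{cases} 3, & p\geq 3, \\ 2, & p=2,\ q\geq 4, \\ 1, & p=2,\ q=3. \end{cases}
\end{equation}

By Lemma~\ref{lem:list} and \eqref{eq:sum}, a nonstandard type falls into one of four cases, in each of which we list the singular fibers other than $G_0$.
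\begin{itemize}
\item The fork (v) occurs. Then $(p,q)=(2,6)$, there are no other such fibers, and $b_2(W)=1$.
\item The fork (iv) occurs. Then $(p,q)=(4,4)$, there are two further fibers, both of kind (i), and $b_2(W)=2$.
\item A chain with $d=3$ occurs. It comes from an arm of order $6$ and is the only such fiber, so the other arm has order $3$. Thus $(p,q)=(3,6)$ and $b_2(W)=1$.
\item A chain with $d=2$ occurs. Then $p\geq 3$, and the chain comes from an arm of order $5$. There is exactly one further fiber, with $d=1$. It contains the other one of $\cP$ and $\cQ$ if that is nonempty, and it is of kind (i) otherwise. Here $b_2(W)=2$.
\end{itemize}
The pairs $(p,q)$ which appear are exactly the special ones. Each has a single nonstandard type, except that $(5,5)$ has two, and these are exchanged by relabeling the first two arms. By Proposition~\ref{prop:type}, there is at most one negative definite exact filling of standard type up to diffeomorphism. There is at most one other, which can only exist if $(p,q)$ is special and which has strictly smaller $b_2$.

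We now show that these fillings exist. The singularity $D_{p,q,r}$ has a resolution in which a central $(-1)$-sphere meets three spheres of squares $-p$, $-q$, and $-r$. To reach the minimal resolution we blow down the central sphere, then the first of the others if $p=2$, and then the second if also $q=3$. Its second Betti number is therefore given by \eqref{eq:b2}. It underlies a negative definite Stein filling, which must then be the one of standard type.

Suppose that $(p,q)$ is special. Starting from $\mathbb{F}_2$, we perform holomorphically the blow-ups specified by the nonstandard type. This yields a rational surface containing a $T_{p,q,r}$ configuration of complex curves. The complement $U$ of a regular neighborhood is negative definite, and $b_2(U)$ is the value listed above. By Proposition~\ref{prop:complex}, $U$ is a blow-up of a Stein filling $U'$, which is also negative definite. We have shown that no negative definite exact filling has smaller second Betti number than $U$, so there were no blow-ups and $U$ is diffeomorphic to $U'$.
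\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-classification}]
If $D_{p,q,r}$ is not smoothable, then $p+q+r\geq 23$ or $(p,q,r)=(2,10,10)$. In either case $r\geq 8$, so \eqref{eq:range} holds. Every exact filling is negative definite by Theorem~\ref{thm:main-smoothable}, and so Theorem~\ref{thm:definite} classifies all of them.
\end{proof}

\end{document}
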